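\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\newenvironment{proof}{\par\noindent{\em Proof: }}{\hfill$\Box$\par}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\gr}{G\rightrightarrows M}
\newcommand{\lv}[1]{\overleftarrow{#1}}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\Lie}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
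\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{{\bf JACOBI GROUPOIDS OF ARBITRARY RANK AND THEIR MANIN TRIPLES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correspondence between Jacobi groupoids and generalized Lie bialgebroids is extended from the trivial line bundle to coefficient bundles of any rank, and from 1-jets to forms of any degree. On a Lie groupoid with connected and simply connected fibers, the multiplicative structures of this kind are classified by Manin triples. In particular, the $E$-Lie bialgebroids of Chen, Liu and Sheng are integrated, and multiplicative poly-Poisson, higher Poisson and Dirac--Jacobi structures are described infinitesimally.
\end{abstract}

\section{Introduction}
A Jacobi groupoid, in the sense of Iglesias-Ponte and Marrero \cite{IM}, is a Lie groupoid $\gr$ with a multiplicative function $\sigma$ and a Jacobi structure whose bundle map $T^*G\times\R\to TG\times\R$ is a groupoid morphism. Such a groupoid has a generalized Lie bialgebroid $((A,\phi_0),(A^*,X_0))$, where $A$ is the Lie algebroid of $G$. The main theorem of \cite{IM} (Theorem 5.9) is the converse: if $G$ is $\alpha$-connected and $\alpha$-simply connected, every generalized Lie bialgebroid on $A$ comes from exactly one Jacobi groupoid structure on $G$. Its proof passes to $G\times\R$ and applies the theorem of Mackenzie and Xu on Lie bialgebroids \cite{MX} (see also \cite{ILX}). Homogeneous Poisson structures also account for nontrivial line bundles \cite{BGG}.

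All these results concern coefficients of rank one. Several well-studied geometries are Jacobi structures whose coefficients have higher rank, or in which 1-jets are replaced by forms of higher degree. Among them are multicontact structures \cite{V1}, poly-Poisson structures \cite{IMV,MA} and higher Poisson structures \cite{BCI}. On the infinitesimal side, Chen, Liu and Sheng \cite{CLS} extended generalized Lie bialgebroids to an arbitrary coefficient bundle $E$, under the name of $E$-Lie bialgebroids. As far as we know, no global counterpart of these has been found. The integration theorems that we know in higher rank or degree produce a multiplicative differential form \cite{BCI,BMR,CSS,MA}. They are thus analogues of the theory of symplectic and contact groupoids, rather than of Poisson and Jacobi groupoids.

Our purpose is to prove the theorem of \cite{IM} for every rank $r\geq1$ and every degree $k\geq1$. A Jacobi structure on a manifold $N$ will be a skew-symmetric map $\#:F\to DN$ with involutive graph. Here $DN$ is the bundle of derivations of the coefficient bundle, and $F$ is a subbundle of a bundle of forms $\Omega^kN$, which for $k=1$ is the bundle of 1-jets. A Jacobi groupoid will be a Lie groupoid with a representation $E$ and a Jacobi structure whose graph is a subgroupoid.

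The method of \cite{IM} does not extend to this setting. There is no 2-vector to integrate, and the domain $F$ has to be constructed together with $\#$. The graph need not be maximal isotropic, so its involutivity is not measured by a 3-vector. Moreover, $E$-Lie bialgebroids turn out to be too few to describe all Jacobi groupoids (Examples \ref{final}, 5). The right infinitesimal object is a Manin triple. It consists of a Courant algebroid $K$ with coefficients in $E$ and two isotropic subalgebroids $A$ and $B$, which are required to span $K$ only modulo forms (Definition \ref{triple}). Our first result is:

$\bullet$ {\it A Jacobi groupoid of any rank and degree determines a Manin triple on its Lie algebroid, and a Jacobi structure on its base (see Theorem \ref{down} and Proposition \ref{dictionary}).}

The main result is the converse:

$\bullet$ {\it Let $\gr$ be an $\alpha$-connected and $\alpha$-simply connected Lie groupoid, let $E\to M$ be any vector bundle and let $k\geq1$. Every Manin triple of degree $k$ on the Lie algebroid of $G$, with coefficients in $E$, comes from a unique representation of $G$ on $E$ and a unique Jacobi structure making $G$ a Jacobi groupoid (see Theorem \ref{up}).}

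Theorem \ref{up} in fact classifies all the multiplicative, isotropic and involutive subbundles of $DG\oplus\Omega^kG$, whether they are graphs or not. One consequence is the following statement, which is the theorem of \cite{IM} when $E=M\times\R$:

$\bullet$ {\it For $G$ as above, every $E$-Lie bialgebroid $(A,B)$ integrates to a unique Jacobi groupoid structure of degree one. Its domain is the bundle of those 1-jets whose source lies in $B\subset\Hom(A,E)$ (see Corollary \ref{corE}).}

As in \cite{IM}, the groupoid $G$ is given; we do not study the integrability of $A$.

The proof does not use the theorem of Mackenzie and Xu on Lie bialgebroids. A Manin triple defines a flat connection along the fibers of $G$. Its parallel transport is an action on $K$ of a groupoid of derivations and forms, and the Jacobi structure consists of the arrows that take an element of $B$ into $B$. Several ideas come from the scalar case of degree one. There, multiplicative Dirac structures were integrated by Ortiz \cite{O} and described through Manin pairs by Jotz Lean \cite{J}. Definition \ref{triple} and the bundle (\ref{Kdef}) are modelled on \cite{J}. The use of a Courant relation to express multiplicativity goes back to \cite{BIS,LS}, and our connection is an analogue of the one behind Courant reduction \cite{BCG}.

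Section 2 contains the definitions of Jacobi structures, Manin triples and $E$-Lie bialgebroids. In Section 3 we construct the groupoid of derivations and forms. Jacobi groupoids, with examples and first properties, appear in Section 4. Section 5 is devoted to their differentiation and integration.

{\bf Notation:} We keep the groupoid conventions of \cite{IM}. The source, target, unit, inversion and multiplication are $\alpha,\beta,\epsilon,\iota,m$. The product $gh$ is defined when $\alpha(g)=\beta(h)$, and $A=\ker T\beta_{|M}$. The base $M$ is connected and Hausdorff, while $G$ need not be Hausdorff. Subbundles are smooth and of constant rank. Contraction and Lie derivative are written $i$ and $\Lie$.

\section{Jacobi structures, Manin triples and $E$-Lie bialgebroids}
\subsection{Derivations and forms}\label{calculus}
Each manifold $N$ below carries a vector bundle $E_N$ of rank $r\geq1$, its {\em coefficients}. Each map $f:N'\to N$ comes with an isomorphism $E_{N'}\cong f^*E_N$. We write $E=E_M$.

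Let $DN$ be the Lie algebroid of derivations of $E_N$. Its anchor is the symbol $DN\to TN$, whose kernel is $\End E_N$, and derivations act on functions through their symbols. A map $f$ induces $f_*:DN'\to DN$ by $(f_*\Delta)u=\Delta(f^*u)$, and $DN'\cong TN'\times_{TN}DN$. Hence, if $f$ is a submersion, $f_*$ is onto and the symbol identifies $\ker f_*$ with $\ker Tf$.

The $E_N$-valued forms on the Lie algebroid $DN$ carry the usual Cartan calculus $d$, $i_\Delta$, $\Lie_\Delta$, which is compatible with pull-backs. Ordinary forms on $N$ are regarded as forms on $DN$ by means of the symbol. Put $\Omega^0N=E_N$. For $k\geq1$, let $\Omega^kN$ be the bundle of those $p\in\Hom(\wedge^kDN,E_N)$ for which there is $\lambda\in\wedge^{k-1}T^*N\otimes E_N$ with
\[
i_Pp=P\circ\lambda\qquad\mbox{for all }P\in\End E_N .
\]
This is the jet complex of \cite{CLS}. Its sections are the sums $\omega+d\lambda$ with $\omega$ and $\lambda$ ordinary $E_N$-valued forms. It is stable under $d$, contractions, pull-backs and products with ordinary scalar forms. We have $\Omega^1N=J^1E_N$, with $du=j^1u$. For $r=1$, all forms on $DN$ belong to it.

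\begin{lemma}\label{linear}
Let $f:N'\to N$ be a submersion, $y\in N'$ and $V_y=\ker f_*\subset D_yN'$.
\begin{itemize}
\item[i)] An element of $\Omega^k_yN'$ is the pull-back of a (unique) element of $\Omega^k_{f(y)}N$ if and only if its contractions with $V_y$ vanish.
\item[ii)] If $\nu:V_y\to\Omega^{k-1}_yN'$ is linear and $i_v\nu(v)=0$ for all $v$, there is $p\in\Omega^k_yN'$ with $i_vp=\nu(v)$ for all $v\in V_y$.
\end{itemize}
\end{lemma}
\begin{proof}
{\it i)} If the contractions of $p$ vanish, so do those of $\lambda=i_{\id}p$. Both forms descend, and $f_*$ is the identity on endomorphisms. The converse is clear.

{\it ii)} Take a basis $v_j$ of $V_y$ and covectors $\vartheta^j\in T^*_yN'$ dual to it. The operator $n=\sum\vartheta^j\wedge i_{v_j}$ is diagonalizable, with nonnegative integer eigenvalues, and each $i_{v_j}$ lowers the eigenvalue by one. So we may assume that $\nu$ takes values in a single eigenspace. Then $i_{v_l}\sum_j\vartheta^j\wedge\nu(v_j)=(1+n)\nu(v_l)$, and a multiple of $\sum_j\vartheta^j\wedge\nu(v_j)$ is the required form.
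\end{proof}

\begin{remark}\label{flat}
{\rm There is a second calculus, which we call {\em flat}. Fix a vector space $V$ of dimension $r$, take $E_N=N\times V$, $DN=TN$ and $\Omega^kN=\wedge^kT^*N\otimes V$, and let all maps and representations be the identity on $V$. Our proofs use only the properties of $f_*$, the Cartan calculus and Lemma \ref{linear}. They therefore apply to both calculi. In the examples, the first calculus is meant unless we say otherwise.}
\end{remark}

\subsection{Jacobi structures}
Fix $k\geq1$ and put $\OO N=DN\oplus\Omega^kN$. For $l=(\Delta,p)$ and $l'=(\Delta',p')$, set
\begin{equation}\label{dorfman}
\la l,l'\ra=i_\Delta p'+i_{\Delta'}p,\qquad [l,l']=([\Delta,\Delta'],\,\Lie_\Delta p'-i_{\Delta'}dp).
\end{equation}
For $k=1$ this is the omni-Lie algebroid of \cite{CL}.

\begin{definition}
A {\em weak Dirac structure} of rank $r$ and degree $k$ on $N$ is an isotropic subbundle $L\subset\OO N$ whose sections are closed under the bracket. It is a {\em Jacobi structure} if $L\cap DN=0$. In this case $L$ is the graph of a map $\#:F\to DN$ defined on a subbundle $F\subset\Omega^kN$, the {\em domain}. A Jacobi structure is {\em separating} if $i_\Delta F=0$ implies $\Delta=0$.
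\end{definition}

For $k=1$, the sections $u$ of $E_N$ with $du\in\Gamma(F)$ form a Lie algebra under $\{u,v\}=\#(du)v$.

\begin{examples}\label{exJ}
{\rm {\bf 1.-} {\em Classical Jacobi structures}

If $r=k=1$, separating means $F=J^1E_N$. For $E_N=N\times\R$ the separating structures are the maps $\#(\omega,\gamma)=(\#_\Lambda\omega+\gamma R,-\omega(R))$, where $(\Lambda,R)$ is a Jacobi pair \cite{W}. The weak Dirac structures with $\rk L=\rk DN$ are the Dirac--Jacobi structures of \cite{V2,W}.

{\bf 2.-} {\em Lie algebroids}

If $k=1$ and $r\geq2$, a Jacobi structure with $F=J^1E_N$ is a Lie algebroid structure on $E_N$ \cite{CL}.

{\bf 3.-} {\em Multicontact structures}

An ordinary $E_N$-valued $k$-form $\eta$ gives the weak Dirac structure $\{(\Delta,i_\Delta d\eta)\}$. Let $k=1$. Then $i_Pd\eta=P\circ\eta$ for $P\in\End E_N$. If $\eta$ is onto, $d\eta$ restricts on $\ker\eta$ to the curvature of this distribution, up to sign. It follows that we have a Jacobi structure precisely when $\eta$ is onto and the curvature is nondegenerate, that is, when $\ker\eta$ is multicontact \cite{V1}. It is then separating.

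{\bf 4.-} {\em Poly-Poisson and higher Poisson structures}

In the flat calculus, the separating Jacobi structures are the poly-Poisson structures of \cite{MA} when $k=1$, the higher Poisson structures of \cite{BCI} when $r=1$, and the Poisson structures when $r=k=1$. The higher Dirac structures of \cite{BMR,Z} are weak Dirac structures.}
\end{examples}

\subsection{Manin triples}
The next notion extends the $E$-Courant algebroids of \cite{CLS} to all degrees, and allows the pairing to be degenerate.

\begin{definition}
A {\em Courant algebroid} of degree $k$ with coefficients in $E$ is a vector bundle $K\to M$ with a bracket on $\Gamma(K)$, a symmetric pairing $K\times K\to\Omega^{k-1}M$ and bundle maps $\rho:K\to DM$, $\partial:\Omega^kM\to K$ such that
\begin{itemize}
\item[\rm(C1)] $[e,\cdot]$ is a derivation of the bracket, $\rho[e,e']=[\rho e,\rho e']$ and $[e,fe']=f[e,e']+(\rho e)(f)e'$;
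\item[\rm(C2)] $\Lie_{\rho e}\la e',e''\ra=\la[e,e'],e''\ra+\la e',[e,e'']\ra$;
\item[\rm(C3)] $[e,e']+[e',e]=\partial d\la e,e'\ra$;
\item[\rm(C4)] $\rho\partial=0$, $\la e,\partial q\ra=i_{\rho e}q$ and $[e,\partial q]=\partial\Lie_{\rho e}q$;
\item[\rm(C5)] $i_{\rho e}\la e,e\ra=0$.
\end{itemize}
\end{definition}

By the Cartan calculus, $\OO N$ is a Courant algebroid. Axiom (C5) is empty for $k=1$. From (C1), (C3) and (C4) we get
\begin{equation}\label{left}
[fe,e']=f[e,e']-(\rho e')(f)e+\partial(df\wedge\la e,e'\ra),\qquad[\partial q,e]=-\partial i_{\rho e}dq .
\end{equation}

\begin{definition}\label{triple}
Let $A\to M$ be a Lie algebroid. A {\em weak Manin triple} $(K,\jmath,B)$ on $A$ consists of a Courant algebroid $K$, a bundle map $\jmath:A\to K$ with isotropic image that preserves brackets and symbols, and an isotropic subbundle $B\subset K$ whose sections are closed under the bracket, such that
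\begin{itemize}
\item[\rm(M1)] $K=\jmath(A)+B+\partial(\Omega^kM)$;
\item[\rm(M2)] $B\cap\ker\rho\cap\jmath(A)^\perp=0$.
\end{itemize}
It is a {\em Manin triple} if, in addition, $\jmath^{-1}(B)=0$ and $B\cap\jmath(A)^\perp=0$.
\end{definition}

Here ``preserves symbols'' means that the symbol of $\rho\jmath$ is the anchor of $A$. Thus $\rho\jmath$ is a representation of $A$ on $E$. An isomorphism of triples is a bundle isomorphism over the identity of $M$ that preserves the bracket, the pairing, $\rho$, $\partial$, $\jmath$ and $B$. We will use the notation
\begin{equation}\label{psipi}
Q=A\oplus\Omega^kM,\qquad \psi(a,q)=\jmath a+\partial q,\qquad \pi e=\big(\rho e,\ a\mapsto\la\jmath a,e\ra\big).
\end{equation}
Condition (M1) says that $K=\psi(Q)+B$, and (M2) says that $\pi$ is injective on $B$.

\subsection{$E$-Lie bialgebroids}\label{Ebi}
Let $A$ and $B$ be Lie algebroids over $M$, both with a representation $\nabla$ on $E$, and let $A\times B\to E$ be a nondegenerate pairing. Then $B\subset\Hom(A,E)$ and $A\subset\Hom(B,E)$. Denote by $d_A$ and $d_B$ the differentials with coefficients in $E$. For $u\in\Gamma(E)$, $X\in\Gamma(A)$ and $\xi\in\Gamma(B)$, assume that $d_Au$ and $i_Xd_A\xi$ are sections of $B$, and that $d_Bu$ and $i_\xi d_BX$ are sections of $A$. Then $\Lie_X$ acts on $B$, and hence on $\Hom(\wedge^2B,E)$. The pair $(A,B)$ is an {\em $E$-Lie bialgebroid} \cite{CLS} if
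\begin{equation}\label{compat}
d_B[X,Y]=\Lie_Xd_BY-\Lie_Yd_BX,\qquad \Lie_{d_Au}X+[d_Bu,X]=0,\qquad\la d_Bu,d_Au\ra=0 .
\end{equation}

Suppose that $E=M\times\R$. Then $B=A^*$, the two representations amount to 1-cocycles $\phi_0$ and $X_0$, and $d_B$ is the $X_0$-differential. Equations (\ref{compat}) say that $d_B$ is a derivation of the $\phi_0$-Schouten bracket on pairs of sections of degrees $(1,1)$, $(1,0)$ and $(0,0)$. We thus recover generalized Lie bialgebroids in the form given in \cite{GM} (see \cite[Section 2.4]{IM}). We take this form as their definition also when $\rk A=1$, where the first equation is empty.

The next result is due to \cite{CLS}, and to \cite{LWX} for Lie bialgebroids. We include a short proof.

\begin{proposition}\label{double}
$E$-Lie bialgebroids $(A,B)$ are the same as Manin triples of degree one with $K=A\oplus B$ and $A\cap B^\perp=0$. The correspondence is given by $\rho=\nabla$ and
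\begin{equation}\label{mixed}
\partial du=d_Bu+d_Au,\qquad[X,\xi]=\Lie_X\xi-i_\xi d_BX,\qquad[\xi,X]=\Lie_\xi X-i_Xd_A\xi .
\end{equation}
\end{proposition}
\begin{proof}
In such a triple the pairing of $K$ is nondegenerate, and (C2)--(C4) force (\ref{mixed}). Conversely, (\ref{mixed}) gives (C2), (C3) and $\la e,\partial q\ra=i_{\rho e}q$. We compare the remaining axioms with (\ref{compat}).

The third equation is equivalent to $\rho\partial=0$, by polarization. From (C2) and (C3),
\[
(\rho[e,e']-[\rho e,\rho e'])u=\la[\partial du,e],e'\ra .
\]
If $\rho\partial=0$, the left side is skew-symmetric in $e,e'$, and it vanishes on $B\times B$. Since $[\partial du,X]=\Lie_{d_Au}X+[d_Bu,X]$, the second equation then holds if and only if $\rho$ preserves brackets. In that case $[\partial du,e]=0$, and the last identities in (C1) and (C4) follow from (C2) and nondegeneracy.

Under these conditions, put $J(e_1,e_2,e_3)=[e_1,[e_2,e_3]]-[[e_1,e_2],e_3]-[e_2,[e_1,e_3]]$. The expression $\la J(e_1,e_2,e_3),e_4\ra$ is skew-symmetric in $e_1,e_2$ because $[\partial du,e]=0$, in $e_2,e_3$ by (C2)--(C4), and in $e_3,e_4$ by (C2). It vanishes if three arguments lie in $A$ or in $B$. Finally, (\ref{mixed}) gives
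\[
\la J(X,Y,\xi),\xi'\ra=(d_B[X,Y]-\Lie_Xd_BY+\Lie_Yd_BX)(\xi,\xi').
\]
So $J=0$ is equivalent to the first equation.
\end{proof}

\section{The groupoid of derivations and forms}
Let $\gr$ be a Lie groupoid with a representation on $E$, and put $E_G=\beta^*E$. The representation identifies $E_G$ with $\alpha^*E$. Thus the structure maps of $G$, and the projections $\pr_1,\pr_2:G^{(2)}\to G$, are maps in the sense of Section \ref{calculus}. They induce a groupoid $DG\rightrightarrows DM$ with linear structure maps. We identify $A$ with $\ker\beta_*$ along $M$ and set, for $a\in A$,
\[
\lv a(g)=0_g\cdot a,\qquad\rv a=-\iota_*\lv a,\qquad\nabla_a=\alpha_*a .
\]
Then $\nabla$ is the derivative of the representation. Just as in the tangent groupoid,
\[
\ker\beta_*=\{\lv a\},\qquad\ker\alpha_*=\{\rv a\},\qquad\ker m_*=\{(\lv a,-\rv a)\},
\]
we have $\rv a=a-\epsilon_*\nabla_a$ along $M$, and $[\lv X,\lv Y]=\lv{[X,Y]}$.

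Let $\OO^\flat G$ be the set of those $l=(\Delta,p)\in\OO G$ with $i_{\lv a}i_{\rv{a'}}\,p=0$ for all $a,a'$. For $k=1$ it is all of $\OO G$. By Lemma \ref{linear}, an element of $\OO^\flat G$ has a {\em source} $\ta l=(\alpha_*\Delta,\mu)$ and a {\em target} $\tb l=(\beta_*\Delta,\mu')$, defined by
\[
i_{\lv a}\,p=\alpha^*\mu(a),\qquad i_{\rv a}\,p=\beta^*\mu'(a).
\]
Both belong to the set
\[
U=\{(\delta,\mu)\in DM\oplus\Hom(A,\Omega^{k-1}M)\ /\ i_{\nabla_a}\mu(a)=0\mbox{ for all }a\}.
\]
For $c=(a,q)\in Q$ we put $\lv c=(\lv a,\alpha^*q)$ and $\rv c=(\rv a,\beta^*q)$. In $\OO G$ we write $\lv X$ for $(\lv X,0)$. If $\ta l=(\delta,\mu)$, then
\begin{equation}\label{paircore}
\la l,\lv c\ra=\alpha^*(\mu(a)+i_\delta q).
\end{equation}

\begin{proposition}\label{groupoid}
\begin{itemize}
\item[i)] $\OO^\flat G$ is a groupoid over $U$, with fiberwise linear structure maps. The product $l_3=l_1\circ l_2$ is determined by
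\begin{equation}\label{product}
\Delta_3=\Delta_1\cdot\Delta_2,\qquad m^*p_3=\pr_1^*p_1+\pr_2^*p_2 .
\end{equation}
The unit $1_{(\delta,\mu)}$ is the element $(\epsilon_*\delta,p)$ with source $(\delta,\mu)$ and $\epsilon^*p=0$.
\item[ii)] The elements with zero target are the $\lv c$, and those with zero source are the $\rv c$. Moreover, $\lv c(gh)=0_g\circ\lv c(h)$ and $\rv c(gh)=\rv c(g)\circ0_h$.
\item[iii)] Over a point of $M$ we have $l=1_{\tb l}+\lv{c(l)}$, where $c(l)=(\Delta-\epsilon_*\beta_*\Delta,\ \epsilon^*p)$.
\item[iv)] If $X\in\Gamma(A)$ has compact support, the derivation $[\lv X,\cdot]$ of $\OO G$ has a global flow $\Phi_t$. It preserves {\rm(\ref{dorfman})} and $\OO^\flat G$, and
\[
\tb\Phi_t=\tb,\qquad\Phi_t\rv c=\rv c,\qquad\Phi_t(l_1\circ l_2)=l_1\circ\Phi_tl_2 .
\]
\end{itemize}
\end{proposition}
\begin{proof}
{\it i)} If $\ta l_1=\tb l_2$, the form $\pr_1^*p_1+\pr_2^*p_2$ is killed by $\ker m_*$. So $p_3$ exists and is unique, by Lemma \ref{linear}. Contracting (\ref{product}) with $(0,\lv a)$ and $(\rv a,0)$, we see that $l_3\in\OO^\flat G$, $\ta l_3=\ta l_2$ and $\tb l_3=\tb l_1$. Associativity follows by pulling back to $G^{(3)}$.

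Let $(\delta,\mu)\in U$. Lemma \ref{linear} {\it ii)}, applied to $\beta$ and to $\nu(\lv a)=\alpha^*\mu(a)$, gives a form $p$ with source $\mu$. Two such forms differ by some $\beta^*q$, so exactly one of them satisfies $\epsilon^*p=0$. Its target is $\mu$, because $\epsilon^*i_{\rv a}\,p=\epsilon^*i_ap$. The unit laws follow by pulling (\ref{product}) back along $g\mapsto(g,\epsilon\alpha g)$ and $g\mapsto(\epsilon\beta g,g)$. The element $(\iota_*\Delta,-\iota^*p)$ has source $\tb l$ and target $\ta l$. Pulling back along $g\mapsto(g,g^{-1})$ shows that it is the inverse of $l$.

{\it ii)} follows from Lemma \ref{linear} {\it i)} and (\ref{product}). For {\it iii)}, note that $l-1_{\tb l}$ has zero target.

{\it iv)} The flow of $\lv X$ is right translation by the bisections $\exp tX$, lifted to $E_G=\beta^*E$. It preserves $\beta$ and commutes with left multiplication, so it fixes the $\rv c$. All the assertions follow by naturality.
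\end{proof}

\begin{remark}\label{rankone}
{\rm Let $k=1$ and $E=M\times\R$, and let $g$ act by $e^{\sigma(g)}$, where $\sigma$ is multiplicative. Then $DG=TG\times\R$, with $\beta_*(v,\lambda)=(\beta_*v,\lambda)$ and $\alpha_*(v,\lambda)=(\alpha_*v,\lambda+v(\sigma))$. Also $\Omega^1G=T^*G\times\R$, and (\ref{product}) reads
\[
(\omega,\gamma)\circ(\omega',\gamma')=\big((\omega+e^{\sigma(g)}\gamma'd\sigma)\cdot(e^{\sigma(g)}\omega'),\ \gamma+e^{\sigma(g)}\gamma'\big),
\]
where the dot is the product in the cotangent groupoid. These are the two groupoids of \cite[Section 3]{IM}.}
\end{remark}

\section{Jacobi groupoids of arbitrary rank and degree}
\subsection{Definition and examples}
\begin{definition}
Let $\gr$ be a Lie groupoid with a representation on $E$. A weak Dirac structure $L$ on $G$ is {\em multiplicative} if it is a subgroupoid of $\OO^\flat G$. If $L$ is also a Jacobi structure, $(G,E,L)$ is a {\em Jacobi groupoid}.
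\end{definition}

For $k=1$, this means that $F$ is a subgroupoid of $J^1E_G\rightrightarrows\Hom(A,E)$ and that $\#:F\to DG$ is a groupoid morphism.

\begin{examples}\label{exG}
{\rm {\bf 1.-} {\em Classical Jacobi groupoids}

By Remark \ref{rankone}, the separating Jacobi groupoids with $k=1$ and $E=M\times\R$, on which $G$ acts by positive numbers, are those of \cite[Definition 4.1]{IM}. In the flat calculus with $r=k=1$ we obtain Poisson groupoids, and the multiplicative weak Dirac structures of maximal rank are the Dirac groupoids of \cite{J,O}.

{\bf 2.-} {\em Multiplicative forms}

Let $\eta$ be an $E_G$-valued $k$-form with $m^*\eta=\pr_1^*\eta+\pr_2^*\eta$, as in \cite{CSS}. Differentiating this equation and contracting it with composable derivations, we find that $\{(\Delta,i_\Delta d\eta)\}$ is multiplicative. Hence multicontact groupoids are Jacobi groupoids. In the flat calculus, so are polysymplectic and multisymplectic groupoids.}
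\end{examples}

\subsection{Basic properties}
For a multiplicative $L$, define its {\em side} $B=\ta(L)=\tb(L)\subset U$ and its {\em core}
\[
C=\{c\in Q\ /\ \lv c\in L\mbox{ at the unit}\}.
\]

\begin{proposition}\label{basic}
$B$ and $C$ are vector bundles, and $\rk L=\rk B+\rk C$. At every $g\in G$, the maps $\ta$ and $\tb$ send $L_g$ onto the fibers of $B$, and $L_g\cap\ker\tb=\lv C$. The set
\[
\hat L=\{u\in\OO^\flat G\ /\ \tb u\in B\}=L+\lv Q
\]
is a subbundle of $\OO G$, invariant under the flows $\Phi_t$.
\end{proposition}
\begin{proof}
The map $l\mapsto1_{\tb l}=l-\lv{c(l)}$ is a smooth projector of $L_{|M}$, with image $1_B$ and kernel $\lv C$. This gives the first assertion. Multiplication by $0_g\in L$ shows that $L_g\cap\ker\tb=\lv C$. Counting dimensions, $\tb(L_g)=B_{\beta(g)}$, and inversion gives the same for $\ta$. Therefore $\hat L=L+\lv Q$, and this sum has constant rank. It is invariant because $\tb\Phi_t=\tb$.
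\end{proof}

\section{Jacobi groupoids and Manin triples}
\subsection{The Manin triple of a Jacobi groupoid}
Let $L$ be a multiplicative weak Dirac structure on any Lie groupoid $G$. Define
\begin{equation}\label{Kdef}
K=(B\oplus Q)\big/\{(-\ta\lv c,c)\ /\ c\in C\}.
\end{equation}
The bundle $B$ embeds in $K$. Let $\psi:Q\to K$ be induced by the inclusion of the second summand, and let $\jmath$ and $\partial$ be its two components. Then $\psi^{-1}(B)=C$. There is a well-defined surjective bundle map
\[
\theta:\hat L\to\alpha^*K,\qquad\theta(l+\lv c)=\ta l+\psi c\qquad(l\in L,\ c\in Q).
\]
A local section $u$ of $\hat L$ {\em projects onto} a local section $e$ of $K$ if $\theta u=e\circ\alpha$.

\begin{theorem}\label{down}
There is a unique Courant algebroid structure on $K$, with the above map $\partial$, such that
\[
\ta u=\pi\theta u,\qquad\la u,u'\ra=\alpha^*\la\theta u,\theta u'\ra\qquad(u,u'\in\hat L),
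\]
and such that $[u,u']$ projects onto $[e,e']$ whenever $u$ and $u'$ project onto $e$ and $e'$. With this structure, $(K,\jmath,B)$ is a weak Manin triple on $A$, and $\rho\jmath=\nabla$.
\end{theorem}
\begin{proof}
From the definition of $\theta$ we have $\theta^{-1}(B)=L$ and $\ker\theta=L\cap\ker\ta$. Moreover,
\begin{equation}\label{inv}
\theta(l\circ u)=\theta u\qquad\mbox{for composable }l\in L,\ u\in\hat L,
\end{equation}
because $l\circ(l_2+\lv c)=l\circ l_2+\lv c$.

{\it The anchor and the pairing.} The source of $u=l+\lv c$ is $\ta l+\ta\lv c$, which depends only on $\theta u$. Its first component defines $\rho$. Since $L$ is isotropic, (\ref{paircore}) shows that $\la l+\lv c,l'+\lv{c'}\ra$ is the pull-back of a bilinear expression in $(\ta l,c)$ and $(\ta l',c')$. This expression vanishes on the subbundle divided out in (\ref{Kdef}), as one sees by taking $l=-\lv c$. So it defines a pairing on $K$. By (\ref{paircore}) again, $\ta u=\pi\theta u$.

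{\it The flows.} We claim that $\theta\Phi_tu$ depends only on $\theta u$. If $u=l+\lv c$, then $u=l\circ u_0$, where $u_0=1_{\ta l}+\lv c$ lies over a unit. By (\ref{inv}) and Proposition \ref{groupoid} {\it iv)}, $\theta u=\theta u_0$ and $\theta\Phi_tu=\theta\Phi_tu_0$. If $\theta u_0=0$, then $u_0\in L\cap\ker\ta$, and $\Phi_tu_0=u_0\circ0$ also lies in $L\cap\ker\ta$. This proves the claim. Hence there is a linear flow $\Psi_t$ on $K$ with
\begin{equation}\label{equiv}
\theta\Phi_t=\Psi_t\theta .
\end{equation}

{\it The bracket.} Let $u$ and $u'$ project onto $e$ and $e'$. We must show that $[u,u']$ is a section of $\hat L$, and that it projects onto a section depending only on $e$ and $e'$. Write $e=b+\psi c$, with $b$ a section of $B$ and $c=(X,q)$ a section of $Q$. Then $u=l+\lv c$, where $l$ is a section of $L$ projecting onto $b$. Decompose $u'$ in the same way. The question is local in $X$, so we may assume that $X$ has compact support.

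By (\ref{equiv}), $[\lv X,u']$ projects onto the derivative of $e'$ along $\Psi_t$. By (\ref{dorfman}),
\[
[(0,\alpha^*q),u']=(0,-\alpha^*i_{\rho e'}dq),\qquad[u,\lv{c'}]=-[\lv{c'},u]+(0,\alpha^*d\la e,\psi c'\ra).
\]
This settles all the terms except $[l,l']$, which is a section of $L$. Its derivation $[\Delta,\Delta']$ is $\alpha$-related to $[\rho b,\rho b']$. The other component of its source is given by
\[
\la\lv Y,[l,l']\ra=\Lie_\Delta\la\lv Y,l'\ra-\la[l,\lv Y],l'\ra,\qquad Y\in\Gamma(A).
\]
By the cases already treated, this is the pull-back of a form that depends only on $Y$, $b$ and $b'$. So the bracket of $K$ is well defined.

Every section of $K$ has local lifts to $\hat L$. Hence the structure is unique, and (C1)--(C5) are inherited from $\OO G$. Since $\lv X$ projects onto $\jmath X$, the map $\jmath$ preserves brackets, has isotropic image and satisfies $\rho\jmath=\nabla$. Likewise, $B$ is isotropic and closed under the bracket, because $L$ is. Condition (M1) holds by construction, and (M2) holds because $\pi$ restricts on $B$ to the inclusion $B\subset U$.
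\end{proof}

Note that $\Psi_t$ in (\ref{equiv}) is the flow of the derivation $[\jmath X,\cdot]$ of $K$. Also, by (\ref{Kdef}) and Proposition \ref{basic},
\begin{equation}\label{rank}
\rk L=2\rk B+\rk Q-\rk K .
\end{equation}

\begin{proposition}\label{dictionary}
$L$ is a Jacobi structure if and only if $(K,\jmath,B)$ is a Manin triple. In this case:
\begin{itemize}
\item[i)] $L_0=\{(\nabla_a,q)\ /\ (a,q)\in C\}$ is a Jacobi structure on $M$. Its domain $F_0$ consists of the forms $q$ with $\alpha^*q\in F$, and $\#_0q=\alpha_*\#\alpha^*q$.
\item[ii)] $K=\jmath(A)\oplus B$ if and only if $F_0=\Omega^kM$.
\item[iii)] If $k=1$, then $L$ is separating if and only if $L_0$ is separating and $\jmath(A)\cap B^\perp=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that the triple is a Manin triple and that $(\Delta,\alpha^*q)\in L$. The target of this element lies in $B\cap\jmath(A)^\perp=0$. Hence the element is $\lv c$, with $c=(a,q)\in C$. If $q=0$, then $\jmath a\in B$, so $a=0$. Thus $L\cap DG=0$. Conversely, if $\jmath a\in B$ then $\lv a\in L\cap DG$, and if $b\in B\cap\jmath(A)^\perp$ then $1_b\in L\cap DG$.

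{\it i)} We have just seen that $C$ projects isomorphically onto $F_0$. The bracket of two sections of the form $\lv c$ is again of this form, and $\lv c\mapsto(\nabla_a,q)$ is compatible with brackets and pairings. Therefore $L_0$ is a Jacobi structure.

{\it ii)} Since $C=\psi^{-1}(B)$, we have $q\in F_0$ if and only if $\partial q\in\jmath(A)+B$. Now use (M1).

{\it iii)} Assume the two conditions, and let $\Delta$ be killed by $F$. Then $\alpha_*\Delta$ is killed by $F_0$, so $\Delta=\rv a$. For $l=(\#p,p)\in L$ we have $p(\rv a)=\beta^*\la\jmath a,\tb l\ra$. Hence $\jmath a\in B^\perp$ and $a=0$. Conversely, if $\jmath a\in B^\perp$ then $\lv a$ is killed by $F$. If $\delta\in DM$ is killed by $F_0$, then $\epsilon_*\delta$ is killed by $F$, since $L_{|M}=1_B\oplus\lv C$.
\end{proof}

\subsection{Integration of Manin triples}
From now on, $G$ is $\alpha$-connected and has a representation on $E$, and $(K,\jmath,B)$ is a weak Manin triple on $A$ with $\rho\jmath=\nabla$.

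\subsubsection{A flat connection along the fibers}
Polarizing (C5) gives $i_{\nabla_a}\la\jmath a,e\ra=0$, so $\pi$ maps $K$ into $U$. We also have $\ta\lv c=\pi\psi c$. Define
\[
W=\{(l,e)\in\OO^\flat G\times_G\alpha^*K\ /\ \ta l=\pi e\},\qquad W_0=\{\hat c=(\lv c,\psi c)\ /\ c\in Q\}\subset W .
\]
By Lemma \ref{linear}, $W\to\alpha^*K$ is onto, and its kernel is $\{(\rv c,0)\}$. Thus $W$ is cut out of $\OO G\oplus\alpha^*K$ by smooth linear equations of constant rank. It is a vector bundle, and $\rk W/W_0=\rk K$. By Proposition \ref{groupoid} {\it iii)}, the map
\begin{equation}\label{tau0}
\tau(l,e)=e-\psi c(l),\qquad(l,e)\in W_{|M},
\end{equation}
induces an isomorphism $(W/W_0)_{|M}\cong K$, whose inverse is $e\mapsto(1_{\pi e},e)$.

For $w=(l,e)$ and $w'=(l',e')$ in $\OO G\oplus\alpha^*K$, put
\[
\la w,w'\ra=\alpha^*\la e,e'\ra-\la l,l'\ra .
\]
Write $\hat X=(\lv X,\jmath X)$ for $X\in\Gamma(A)$. An element $w$ with $\alpha_*\Delta=\rho e$ lies in $W$ if and only if it is orthogonal to all the $\hat X$. By (\ref{paircore}), $W_0$ is orthogonal to $W$.

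Call a local section $w=(l,e)$ {\em projectable} if $e$ is the pull-back of a local section of $K$ and $\alpha_*\Delta=\rho e$. The projectable sections are closed under the componentwise bracket $[w,w']=([l,l'],[e,e'])$, and
\begin{equation}\label{metric}
\Lie_\Delta\la w',w''\ra=\la[w,w'],w''\ra+\la w',[w,w'']\ra .
\end{equation}
The derivations $[\lv X,\cdot]$ and $[\jmath X,\cdot]$ together define a derivation $\mathcal D_X$ of $\OO G\oplus\alpha^*K$. Its symbol is that of $\lv X$, and it agrees with $[\hat X,\cdot]$ on projectable sections. If $X$ has compact support, its flow is $(\Phi_t,\Psi_t)$, where $\Psi_t$ is the flow of $[\jmath X,\cdot]$. By (C1), (C2) and (C4), $\Psi_t$ preserves the bracket, the pairing, $\rho$ and $\partial$.

\begin{proposition}\label{connection}
The operators $\mathcal D_X$ induce a flat connection on $W/W_0$ along the $\beta$-fibers.
\end{proposition}
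\begin{proof}
We have $\mathcal D_X\hat c=\hat c'$, where $c=(Y,q)$ and $c'=([X,Y],\Lie_{\nabla_X}q)$. Hence $\mathcal D_X$ preserves $W_0$. By (\ref{metric}) and the description of $W$ above, it also preserves $W$. Let $f\in C^\infty(M)$ and let $w=((\Delta,p),e)$ be a section of $W$. By (\ref{left}), applied in $\OO G$ and in $K$, and since $i_{\lv X}\,p=\alpha^*\la\jmath X,e\ra$, we have
\[
\mathcal D_{fX}w-(f\circ\alpha)\mathcal D_Xw=\hat c,\qquad c=\big(-(\rho e)(f)X,\ df\wedge\la\jmath X,e\ra\big).
\]
So on $W/W_0$ the operator $\mathcal D_X$ is tensorial in $X$. Finally, $[\mathcal D_X,\mathcal D_Y]=\mathcal D_{[X,Y]}$ by (C1).
\end{proof}

Assume for the moment that this connection has trivial holonomy on every $\beta$-fiber. Parallel transport to the units then extends (\ref{tau0}) to a smooth bundle map
\[
\tau:W\to\beta^*K
\]
with kernel $W_0$, invariant under all the flows $(\Phi_t,\Psi_t)$. Every point of $G$ can be moved to a unit by finitely many of these flows. Consequently, {\em an identity that is preserved by the flows only has to be checked over $M$}.

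\begin{lemma}\label{action}
For $w=(l,e)$ and $w'$ in $W$ we have:
\begin{itemize}
\item[i)] $\tb l=\pi\tau w$, $\tau(1_{\pi e},e)=e$ and $\tau(\rv c,0)=-\psi c$;
\item[ii)] $\tau(l_1\circ l,e)=\tau(l_1,\tau(l,e))$ whenever $l_1\circ l$ is defined;
\item[iii)] $\la w,w'\ra=\beta^*\la\tau w,\tau w'\ra$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition \ref{groupoid} {\it iv)}, all these identities are preserved by the flows; in {\it ii)} we move $(l,e)$ and keep $l_1$ fixed. So let $w$ and $w'$ lie over a unit. Then
\[
w=(1_{\pi\tau w},\tau w)+\hat c,\qquad c=c(l).
\]
Together with $c(\rv c)=c$, this gives {\it i)}. It also gives $(l_1\circ l,e)=(l_1,\tau w)+\hat c$, which proves {\it ii)}.

In {\it iii)} we may take $w=(1_{\pi e},e)$ and $w'=(1_{\pi e'},e')$. Then $\epsilon^*\la w,w'\ra=\la e,e'\ra$, and for $a\in A$,
\[
i_a\la w,w'\ra=\alpha^*\big(i_{\rho\jmath a}\la e,e'\ra+i_{\rho e}\la\jmath a,e'\ra+i_{\rho e'}\la\jmath a,e\ra\big)=0
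\]
by (C5). Now apply Lemma \ref{linear} {\it i)} to $\beta$.
\end{proof}

Thus $\tau$ is an action of $\OO^\flat G$ on $K$. The next lemma describes its behavior with respect to brackets, and it will give the Jacobi identity.

\begin{lemma}\label{brackets}
Let $w=(l,e)$ and $w'=(l',e')$ be projectable sections of $W$ near $g$, and let $(s_i)$ be a frame of $K$ near $\beta(g)$. Write $\tau w=\sum f_is_i$ and $\tau w'=\sum f_i's_i$, and put
\[
\Theta=\sum_{i,j}f_j'\,df_i\wedge\beta^*\la s_i,s_j\ra,\qquad
S=\sum_{i,j}f_if_j'[s_i,s_j]+\sum_i(\Delta f_i'-\Delta'f_i)s_i .
\]
Then $w''=([l,l']+(0,\Theta),[e,e'])$ is a section of $W$, and $\tau w''=S$.
\end{lemma}
\begin{proof}
The invariance of $\tau$ means that
\begin{equation}\label{tauD}
\tau\mathcal D_Xw=\sum\lv X(f_i)s_i .
\end{equation}
For a section $c=(X,q)$ of $Q$, (C3) and (\ref{left}) give
\begin{equation}\label{corebr}
[\hat c,w]\equiv\mathcal D_Xw,\qquad[w,\hat c]\equiv-\mathcal D_Xw\qquad\mbox{modulo }W_0 .
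\end{equation}
Apply (\ref{metric}) to $\la w',\hat X\ra=0$. Using (\ref{corebr}), Lemma \ref{action} {\it iii)} and (\ref{tauD}), we obtain
\[
\la[w,w'],\hat X\ra=\la w',\mathcal D_Xw\ra=\sum f_j'\lv X(f_i)\,\beta^*\la s_i,s_j\ra=i_{\lv X}\Theta .
\]
Therefore $\la w'',\hat X\ra=0$, and $w''$ lies in $W$.

The identity $\tau w''=S$ is $\R$-bilinear in $w,w'$. It is preserved by the flows, which take projectable sections to projectable sections and do not move $\beta$. So we may assume that $g$ is a unit. If $w$ or $w'$ is of the form $\hat c$, then $\Theta=0$ and the identity follows from (\ref{corebr}) and (\ref{tauD}).

After subtracting such sections, we may assume that $c(l)=c(l')=0$ along $M$. Then $\rho e$ and $\rho e'$ are $\epsilon$-related to $\Delta$ and $\Delta'$, and $\epsilon^*p=\epsilon^*p'=0$. By (\ref{dorfman}), $c([l,l'])=0$ along $M$. Hence (\ref{tau0}) gives, on $M$,
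\[
\tau w=e,\qquad\tau w'=e',\qquad\tau w''=[e,e']-\partial\epsilon^*\Theta .
\]
On the other hand, expanding $[e,e']=[\sum f_is_i,\sum f_j's_j]$ on $M$ by (C1) and (\ref{left}), we get $[e,e']=S+\partial\epsilon^*\Theta$.
\end{proof}

\subsubsection{The integration theorem}
\begin{theorem}\label{up}
Let $\gr$ be an $\alpha$-connected and $\alpha$-simply connected Lie groupoid with Lie algebroid $A$, let $E\to M$ be a vector bundle and let $k\geq1$. For every weak Manin triple $(K,\jmath,B)$ of degree $k$ on $A$ with coefficients in $E$, there are a unique representation of $G$ on $E$ and a unique multiplicative weak Dirac structure $L$ on $G$ whose triple is isomorphic to $(K,\jmath,B)$. Namely,
\begin{equation}\label{Ldef}
L=\{l\in\OO^\flat G\ /\ (l,b)\in W\mbox{ and }\tau(l,b)\in B\mbox{ for some }b\in B\}.
\end{equation}
Under this bijection, Manin triples correspond to Jacobi groupoids.

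If $G$ is only $\alpha$-connected and has a representation with derivative $\rho\jmath$, then $L$ exists if and only if the connection of Proposition \ref{connection} has trivial holonomy, and it is again unique.
\end{theorem}
\begin{proof}
If the fibers of $G$ are simply connected, the representation $\rho\jmath$ integrates uniquely to $G$, and a flat connection along the fibers has trivial holonomy. In view of Proposition \ref{dictionary}, it is enough to prove the last assertion.

{\it Existence.} Assume that the holonomy is trivial, and put
\[
\tilde L=\{(l,b)\in W\ /\ b\in B,\ \tau(l,b)\in B\}.
\]
By Lemma \ref{action} {\it i)} and (M1), $\tau$ maps the elements $(\rv c,0)$ onto $K/B$. It follows that $\tilde L$ is a subbundle of $W$ and that $\tilde L\to\alpha^*B$ is onto. By (M2), $b$ is determined by $\ta l=\pi b$. So $\tilde L$ projects isomorphically onto $L$, and $L$ is a subbundle of $\OO G$.

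Let $(l_1,b_1)$ and $(l_2,b_2)$ be in $\tilde L$, with $l_1$ and $l_2$ composable. Then $\pi b_1=\tb l_2=\pi\tau(l_2,b_2)$, so $b_1=\tau(l_2,b_2)$ by (M2). Lemma \ref{action} {\it ii)} shows that $(l_1\circ l_2,b_2)\in\tilde L$. It also shows that $\tau(l^{-1},\tau(l,b))=b$, so $L$ is closed under inversion. Thus $L$ is a subgroupoid.

By Lemma \ref{action} {\it iii)}, $L$ is isotropic. Since $\tilde L\to\alpha^*B$ is onto, $\tilde L$ has local frames of projectable sections. Apply Lemma \ref{brackets} to two of them, choosing a frame $(s_i)$ whose first members span $B$. Then $\Theta=0$ and $S$ takes values in $B$, so $[l,l']$ is a section of $L$. By (C1), (\ref{left}) and isotropy, the same holds for any two sections of $L$. Hence $L$ is a multiplicative weak Dirac structure.

{\it The triple of $L$.} The side of $L$ is $\pi(B)$, and by (\ref{tau0}) its core is $\psi^{-1}(B)$. By (M1), the map $(\pi b,c)\mapsto b+\psi c$ induces an isomorphism of the bundle (\ref{Kdef}) onto $K$, which preserves $\jmath$, $\partial$ and $B$. Under this isomorphism the graph of $\theta$ is $\tilde L+W_0$, which equals $\tau^{-1}(B)$ by (M1). On $\tau^{-1}(B)$ we have $\ta u=\pi e$, and $\la u,u'\ra=\alpha^*\la e,e'\ra$ by Lemma \ref{action} {\it iii)}. Lemma \ref{brackets}, again with $\Theta=0$, shows that the projectable sections of $\tau^{-1}(B)$ are closed under the componentwise bracket. So the Courant algebroid structure of Theorem \ref{down} is the given one.

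{\it Necessity and uniqueness.} Let $L'$ be a multiplicative weak Dirac structure whose triple is $(K,\jmath,B)$, and let $\theta:\hat L'\to\alpha^*K$ be its projection. Fix $x\in M$ and $b\in B_x$. For $g\in\beta^{-1}(x)$, choose $u\in\hat L'_g$ with $\tb u=b$. Then $(u,\theta u)\in W$. Its class modulo $W_0$ does not depend on the choice of $u$, because $\theta\lv c=\psi c$. By (\ref{equiv}), these classes form a parallel section of $W/W_0$ over $\beta^{-1}(x)$, whose value at the unit is $b$. For $c\in Q_x$, the class of $(\rv c,0)$ is also parallel, with value $-\psi c$ at the unit. By (M1), the parallel sections span $W/W_0$, so the holonomy is trivial.

We have also shown that $\tau(u,\theta u)=\tb u\in B$. Hence $L'$ is contained in the bundle (\ref{Ldef}). The two bundles have the same rank by (\ref{rank}), so they coincide.
\end{proof}

The holonomy condition cannot be omitted, as is well known already for Poisson structures. On a torus, a multiplicative 2-vector is a homomorphism to a vector space. It therefore vanishes, and no nonzero cobracket integrates.

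\begin{corollary}\label{corE}
Let $G$ be $\alpha$-connected and $\alpha$-simply connected. Then $E$-Lie bialgebroids $(A,B)$ correspond bijectively to the separating Jacobi groupoid structures of degree one on $G$, with coefficients in $E$, whose domain contains $\alpha^*J^1E$. The domain $F$ consists of the 1-jets $p$ whose source $\xi\in\Hom(A,E)$ lies in $B$, and
\begin{equation}\label{formulas}
\alpha_*\#p=\nabla_\xi,\qquad\#(d\alpha^*u)=-\lv{d_Bu},\qquad[\lv X,\#p]-\#\Lie_{\lv X}\,p=-\lv{i_\xi d_BX}.
\end{equation}
\end{corollary}
\begin{proof}
The bijection follows from Theorem \ref{up} and Propositions \ref{double} and \ref{dictionary}. The bundle $F$ contains the kernel $\alpha^*J^1E$ of the target map, and this map sends it onto $B$. So $F$ is the preimage of $B$ under the target map and, by inversion, under the source map.

The first formula is $\ta l=\pi\xi$. The second holds because $\psi(-d_Bu,du)=d_Au\in B$. The third is tensorial in $p$, so we may assume that $l=(\#p,p)$ projects onto a section $\xi$ of $B$. Then $[\lv X,l]+\lv{i_\xi d_BX}$ projects onto $\Lie_X\xi\in\Gamma(B)$, by (\ref{mixed}). Hence it is a section of $L$.
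\end{proof}

\begin{examples}\label{final}
{\rm Here $G$ is $\alpha$-connected and $\alpha$-simply connected.

{\bf 1.-} {\em Generalized Lie bialgebroids}

Take $E=M\times\R$ in Corollary \ref{corE}. The representation is $e^\sigma$, where $\sigma$ integrates $\phi_0$, and $F=T^*G\times\R$. So $L$ is given by a Jacobi pair $(\Lambda,R)$. The formulas (\ref{formulas}) say that the base map of $\#$ is $(\rho_*,X_0)$, where $\rho_*$ is the anchor of $A^*$, and that $e^\sigma\Lie_{\lv X}\Lambda=-\lv{d_BX}$. These relations define the generalized Lie bialgebroid of a Jacobi groupoid in \cite{IM}. We thus recover \cite[Theorem 5.9]{IM} and, in the flat calculus, the theorem of \cite{MX}.

{\bf 2.-} {\em Dirac--Jacobi groupoids}

Let $r=k=1$. Then $\rk DG=\rk Q$. By (\ref{rank}), multiplicative Dirac--Jacobi structures correspond to the weak Manin triples with $\rk K=2\rk B$. In the flat calculus, this is the description of Dirac groupoids in \cite{J}.

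{\bf 3.-} {\em Poly-Poisson and higher Poisson groupoids}

In the flat calculus, every multiplicative higher Poisson structure is determined by its Manin triple, and Proposition \ref{dictionary} {\it iii)} singles out the triples of the multiplicative poly-Poisson structures. For instance, let $G$ be a Lie group with Lie algebra $\mathfrak g$. Its multiplicative poly-Poisson structures correspond to the Lie algebras $\mathfrak g\oplus\mathfrak b$ with a nondegenerate invariant $V$-valued symmetric form, in which $\mathfrak g$ and $\mathfrak b$ are isotropic subalgebras. This extends Drinfeld's theorem. The tensor product of a nonzero ordinary Manin triple with the algebra $V=\R[x,y]/(x,y)^2$ is an example in which every scalar component of the form is degenerate.

{\bf 4.-} {\em Multiplicative forms}

Take $K=\OO M$, $B=DM$ and any $\jmath$ as in Definition \ref{triple}. Then $C\to A$ and $\rho:B\to DM$ are isomorphisms, so $L\to DG$ is an isomorphism. Hence $L$ is the graph of a closed multiplicative $(k+1)$-form $\omega$ on $DG$. Since $\Lie_{\id}$ is the identity, $\omega=d\eta$, where $\eta=i_{\id}\omega$ is an ordinary multiplicative $E_G$-valued $k$-form. This is the integration theorem of \cite{CSS} in another language. If $A\subset\OO M$ is a separating Jacobi structure of degree one, the triple is a Manin triple, and $G$ is a multicontact groupoid.

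{\bf 5.-} {\em A Jacobi groupoid without an $E$-Lie bialgebroid}

In the previous example, let $A$ be the Jacobi structure of a multicontact distribution of corank $r\geq2$ on a manifold of dimension $n>r$. The Lie algebroid $A\cong DM$ is integrated by the frame groupoid of $E$, so $G$ exists. The resulting Jacobi structure on $G$ is separating, but
\[
\rk K-\rk A-\rk B=r(n+1)-(n+r^2)=(r-1)(n-r)>0 .
\]
Thus in rank at least two, in contrast with rank one, the Manin triple of a separating Jacobi groupoid of degree one need not be the double of a bialgebroid.}
\end{examples}

{\small
\begin{thebibliography}{99}
\bibitem{BGG} A.J. Bruce, K. Grabowska, J. Grabowski: Remarks on contact and Jacobi geometry, {\em SIGMA} {\bf 13} (2017), 059.
\bibitem{BCI} H. Bursztyn, A. Cabrera, D. Iglesias: Multisymplectic geometry and Lie groupoids, in {\em Geometry, Mechanics, and Dynamics}, Fields Inst. Commun. {\bf 73}, Springer, 2015, 57--73.
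\bibitem{BCG} H. Bursztyn, G. Cavalcanti, M. Gualtieri: Reduction of Courant algebroids and generalized complex structures, {\em Adv. Math.} {\bf 211} (2007), 726--765.
\bibitem{BIS} H. Bursztyn, D. Iglesias Ponte, P. \v Severa: Courant morphisms and moment maps, {\em Math. Res. Lett.} {\bf 16} (2009), 215--232.
\bibitem{BMR} H. Bursztyn, N. Martinez Alba, R. Rubio: On higher Dirac structures, {\em Int. Math. Res. Not.} (2019), 1503--1542.
\bibitem{CL} Z. Chen, Z.-J. Liu: Omni-Lie algebroids, {\em J. Geom. Phys.} {\bf 60} (2010), 799--808.
\bibitem{CLS} Z. Chen, Z.-J. Liu, Y. Sheng: $E$-Courant algebroids, {\em Int. Math. Res. Not.} (2010), 4334--4376.
\bibitem{CSS} M. Crainic, M.A. Salazar, I. Struchiner: Multiplicative forms and Spencer operators, {\em Math. Z.} {\bf 279} (2015), 939--979.
\bibitem{GM} J. Grabowski, G. Marmo: Jacobi structures revisited, {\em J. Phys. A} {\bf 34} (2001), 10975--10990.
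\bibitem{ILX} D. Iglesias-Ponte, C. Laurent-Gengoux, P. Xu: Universal lifting theorem and quasi-Poisson groupoids, {\em J. Eur. Math. Soc.} {\bf 14} (2012), 681--731.
\bibitem{IM} D. Iglesias-Ponte, J.C. Marrero: Jacobi groupoids and generalized Lie bialgebroids, {\em J. Geom. Phys.} {\bf 48} (2003), 385--425; arXiv:math/0208032.
\bibitem{IMV} D. Iglesias, J.C. Marrero, M. Vaquero: Poly-Poisson structures, {\em Lett. Math. Phys.} {\bf 103} (2013), 1103--1133.
\bibitem{J} M. Jotz Lean: Dirac groupoids and Dirac bialgebroids, {\em J. Symplectic Geom.} {\bf 17} (2019), 179--238.
\bibitem{LS} D. Li-Bland, P. \v Severa: Quasi-Hamiltonian groupoids and multiplicative Manin pairs, {\em Int. Math. Res. Not.} (2011), 2295--2350.
\bibitem{LWX} Z.-J. Liu, A. Weinstein, P. Xu: Manin triples for Lie bialgebroids, {\em J. Differential Geom.} {\bf 45} (1997), 547--574.
\bibitem{MX} K. Mackenzie, P. Xu: Integration of Lie bialgebroids, {\em Topology} {\bf 39} (2000), 445--467.
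\bibitem{MA} N. Martinez: Poly-symplectic groupoids and poly-Poisson structures, {\em Lett. Math. Phys.} {\bf 105} (2015), 693--721.
\bibitem{O} C. Ortiz: Multiplicative Dirac structures, {\em Pacific J. Math.} {\bf 266} (2013), 329--365.
\bibitem{V1} L. Vitagliano: $L_\infty$-algebras from multicontact geometry, {\em Differential Geom. Appl.} {\bf 39} (2015), 147--165.
\bibitem{V2} L. Vitagliano: Dirac--Jacobi bundles, {\em J. Symplectic Geom.} {\bf 16} (2018), 485--561.
\bibitem{W} A. Wade: Conformal Dirac structures, {\em Lett. Math. Phys.} {\bf 53} (2000), 331--348.
\bibitem{Z} M. Zambon: $L_\infty$-algebras and higher analogues of Dirac structures and Courant algebroids, {\em J. Symplectic Geom.} {\bf 10} (2012), 563--599.
\end{thebibliography}}

\end{document}
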